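# A short proof of the future stability of FLRW dust with a positive cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadžić and Speck proved that the FLRW solutions of the Einstein–dust system on $\mathbb T^3$ with $\Lambda>0$ are future stable. The main difficulty is that the density has one derivative less than the wave equations for the metric seem to require. We write the density in terms of the divergence of a transported vector field and place that field inside the wave energy. The system becomes symmetric hyperbolic, and stability follows from one energy estimate. We obtain the theorem in its original gauge and regularity class, with stronger decay.

## 1. Introduction

### 1.1 The theorem

The Einstein–dust system is
$$
\mathrm{Ric}-\Lambda g=\rho\,(u\otimes u+\tfrac12 g),\qquad \nabla_uu=0,\qquad \operatorname{div}(\rho u)=0,\qquad g(u,u)=-1. \tag{1}
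$$
Fix $\Lambda>0$ and $\bar\rho\ge0$. The FLRW solution on $[0,\infty)\times\mathbb T^3$ is $g=-dt^2+a^2|dx|^2$, $u=\partial_t$, $\rho=\bar\rho a^{-3}$, where
$$a(0)=1,\qquad \omega:=a'/a=\sqrt{(\Lambda+\bar\rho a^{-3})/3}.$$

Greek indices run from 0 to 3 and Latin indices from 1 to 3. We put
$$D_0=\partial_t,\qquad D_j=a^{-1}\partial_j,\qquad \gamma_{\alpha\beta}=g(D_\alpha,D_\beta),\qquad \partial_u=u^\alpha D_\alpha .$$
The symbols $g_{\alpha\beta}$ denote coordinate components. All other tensor components refer to the frame $D_\alpha$, and indices are moved with $\gamma$. We write $\|\cdot\|_k$ for the $H^k(\mathbb T^3)$ norm, summed over components.

The wave gauge of [HS] is $Z=0$, where
$$Z=-(\Box_gt+3\omega)\,\partial_t-(\Box_gx^j)\,\partial_j .$$
The *reduced system*, called the modified system in [HS, §3.3], replaces the first equation of (1) by
$$
\mathrm{Ric}_{\alpha\beta}-\nabla_{(\alpha}Z_{\beta)}+M_{\alpha\beta}-\Lambda\gamma_{\alpha\beta}=\rho\,(u_\alpha u_\beta+\tfrac12\gamma_{\alpha\beta}), \tag{2}
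$$
with $M_{00}=2\omega Z^0$, $M_{0j}=M_{j0}=-2\omega Z_j$ and $M_{jk}=0$.

Let $(\mathring g,\mathring K,\mathring u,\mathring\rho)$ be initial data on $\mathbb T^3$ satisfying the Einstein constraints. At $t=0$ we prescribe
$$
\begin{gathered}
g_{00}=-1,\quad g_{0j}=0,\quad g_{jk}=\mathring g_{jk},\quad \partial_tg_{jk}=2\mathring K_{jk},\quad u^j=\mathring u^j,\quad\rho=\mathring\rho,\\
\partial_tg_{00}=6\omega(0)-2\mathring g^{jk}\mathring K_{jk},\qquad
\partial_tg_{0j}=\mathring g^{kl}(\partial_k\mathring g_{lj}-\tfrac12\partial_j\mathring g_{kl}),
\end{gathered}\tag{3}
$$
with $u$ future directed. The second line says that $Z=0$ at $t=0$. Let $\bar g_{jk}$ be the average of $\mathring g_{jk}$ over the torus. The metric perturbation is
$$\psi_{00}=\gamma_{00}+1,\qquad\psi_{0j}=\gamma_{0j},\qquad\psi_{jk}=\gamma_{jk}-\bar g_{jk}.$$

**Theorem.** *Let $N\ge4$ be an integer, $c_1\ge1$ and $0<q<1$. There are $\varepsilon_0,C>0$, depending only on $\Lambda,\bar\rho,N,c_1,q$, with the following property. Suppose that the eigenvalues of $(\mathring g_{jk})$ lie in $[c_1^{-1},c_1]$ and that*
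$$\varepsilon:=\|\partial\mathring g\|_N+\|\mathring K-\omega(0)\mathring g\|_N+\|\mathring u\|_N+\|\mathring\rho-\bar\rho\|_{N-1}\le\varepsilon_0 .$$
*Then the reduced system with data (3) has a solution on $[0,\infty)\times\mathbb T^3$. It is unique among classical solutions, meaning $g\in C^2$ and $u,\rho\in C^1$. It satisfies $Z=0$ and solves (1). For all $t\ge0$,*
$$
\|\psi_{jk}\|_N+\|a^3\rho-\bar\rho\|_{N-1}+a^q\big(\|\psi_{0\alpha}\|_N+\|D\psi\|_N+\|u^j\|_N\big)\le C\varepsilon, \tag{4}
$$
$$
a^q\big(\|DD\psi\|_{N-1}+\|Du^j\|_{N-1}+\|\partial_u(a^3\rho)\|_{N-1}\big)\le C\varepsilon. \tag{5}
$$
*Each of these quantities is continuous in $t$ with values in the indicated space. The spacetime is future causally geodesically complete, and it is the future half of the maximal globally hyperbolic development of the data.*

Vorticity, vacuum regions and the case $\bar\rho=0$ are all allowed.

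**This contains the main theorem of [HS, §8.2].** Besides global existence and completeness, that theorem asserts $\mathbf S(t)\le C_*\mathbf S(0)$ when $\mathbf S(0)$ is small. The norm $\mathbf S$ is defined in [HS, §4.1], with a particular $q\le1/8$. To express it in our notation, let $(\phi,\lambda)$ run through $(\psi_{00},1)$, $(a\psi_{0j},a^{-1})$ and $(\psi_{jk},1)$. Then $\mathbf S$ is the sum of
$$\|\partial_i\psi_{jk}\|_{N-2},\qquad \|a^3\rho-\bar\rho\|_{N-1},\qquad a^q\|\partial_u\partial_i\psi_{jk}\|_{N-2},$$
and $a^q$ times the $H^{N-1}$ norms of
$$
\begin{gathered}
\psi_{0\alpha},\quad \lambda D_\alpha\phi,\quad \lambda D_iD_\alpha\phi,\quad \lambda\partial_u\phi,\quad \lambda\partial_u\partial_t\phi,\quad \lambda a^{-1}\partial_u\partial_i\phi,\\
u^j,\quad D_iu^j,\quad a\,\partial_u(a^{-1}u^j),\quad \partial_u(a^3\rho).
\end{gathered}
$$
Since $\partial_t\psi_{jk}(0)=2(\mathring K-\omega(0)\mathring g)_{jk}$, we have $\varepsilon\lesssim\mathbf S(0)$. The functions $\omega,\omega'$ are bounded, $H^{N-1}$ is an algebra, and $\partial_u\partial_i=u^\alpha\partial_iD_\alpha$. So (4) and (5) give $\mathbf S(t)\lesssim\varepsilon\lesssim\mathbf S(0)$.

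### 1.2 Previous work

Ringström [R] introduced this type of gauge and found the triangular damping that it produces. Fluids with sound speed $0<c_s^2\le1/3$ were treated in [RS, S, LV]. Oliynyk [O] gave a compact proof for that range, using a conformal metric and a symmetric hyperbolic system. He remarks that his method can be adapted to dust, but defers the details, and I do not know of an account of them.

I know of two proofs for dust.

- **Hadžić and Speck [HS]** commute the wave equations with $\partial_u$ and recover the missing derivatives by elliptic estimates. They then close a hierarchy of ten energies in a prescribed order. Their commutation method is also used in the later works [FOW, BFW].
- **Friedrich [F]** uses the conformal field equations, in which the curvature is an unknown. He regularizes them twice, using a gauge based on conformal geodesics, and propagates the constraints by a subsidiary system. He obtains a smooth conformal boundary and allows other compact slices, neither of which is claimed here. He does not track Sobolev indices or prove the wave-gauge estimates.

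Local existence for dust in wave gauge is classically obtained from Leray's theory [CF].

### 1.3 What is new

The idea is visible in the model $\partial_t^2\psi-\Delta\psi=m$, $\partial_tm=0$. If $m=\operatorname{div}b$ with $\partial_tb=0$, then
$$\int(\partial_t\psi)^2+|\nabla\psi+b|^2+|b|^2$$
is conserved. Thus $m\in H^{N-1}$ suffices to control $\partial\psi\in H^N$. The field $\nabla\psi+b$ plays the role of the electric displacement in a polarized medium.

We carry this over to the full system, with three consequences.

1. The reduced Einstein–dust system becomes symmetric hyperbolic with **all unknowns in $H^N$**, and with one nonlocal term of order zero.
2. **One energy** gives global existence and decay. There is no commutation with $\partial_u$, no elliptic estimate for the metric, and no evolution equation for the curvature. No local existence theorem for dust is assumed.
3. **The estimates improve.** The bounds of [HS] allow $\|D\psi\|_N+\|u^j\|_N$ to grow like $a^{1-q}$. By (4), this quantity decays like $a^{-q}$, and any $q<1$ may be chosen.

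The gauge and its damping come from [R]. The conformal variables, and their splitting into decaying and bounded parts, are in the spirit of [O]. That a wave gains a derivative from a source moving slower than light underlies [HS] and is familiar in kinetic theory [GS, BGP]. Our nonlocal term is modelled on the pressure in the incompressible Euler equations.

### 1.4 Standard tools

We use Sobolev embedding and the following estimates [T, Ch. 13]:

- $H^k(\mathbb T^3)$ is an algebra for $k\ge2$;
- $\|f(W)-f(0)\|_k\lesssim\|W\|_k$ for smooth $f$ and small $\|W\|_k$, $k\ge2$;
- $\|[\partial^I,f]\partial_jh\|_0\lesssim\|f\|_N\|h\|_N$ for $|I|\le N$.

We also use local existence for symmetric hyperbolic systems.

**Local existence** (Kato [K, Theorem II]). *Consider $A^\mu(t,W)\partial_\mu W=\mathcal F(t,W)$ on a flat 3-torus. For small $|W|$, let the matrices $A^\mu$ be symmetric, smooth and bounded with all derivatives, with $A^0$ uniformly positive definite. Let the possibly nonlocal map $\mathcal F(t,\cdot)$ be bounded from a ball about $0$ in $H^N$ into $H^N$. On that ball, let it be Lipschitz in $(t,W)$ with respect to the $L^2$ norm. Assume all bounds are uniform in $t\ge0$. Then there are $r_1,t_1>0$ such that data with $\|W(t_0)\|_N\le r_1$, at any $t_0\geq0$, have a solution in $C_tH^N\cap C^1_tH^{N-1}$ on $[t_0,t_0+t_1]$.*

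Kato works on $\mathbb R^n$. His proof, which bounds the linear iterates in $H^N$ and contracts them in $L^2$, is the same on a torus.

## 2. The equations

### 2.1 Normalization and unknowns

With $H=\sqrt{\Lambda/3}$, replace $(g,u,\rho)$ by $(H^2g,H^{-1}u,H^{-2}\rho)$ and use the coordinates $(Ht,H\bar g^{1/2}x)$. This preserves the form of (1)–(3). The new torus belongs to a compact family of flat tori, so Sobolev constants are uniform. We may therefore assume that $\Lambda=3$ and $\bar g_{jk}=\delta_{jk}$. Then $\gamma=\eta+\psi$, where $\eta$ is the Minkowski matrix. With $\tau=1/a$,
$$\omega^2=1+\tfrac13\bar\rho\tau^3,\qquad\omega'=-\tfrac12\bar\rho\tau^3,\qquad\tau'=-\omega\tau,\qquad\tau\le e^{-t}.$$

Describe the dust by
$$v^\alpha=u^\alpha/u^0,\qquad m=a^3|\det\gamma|^{1/2}u^0\rho,\qquad T=v^\alpha D_\alpha .$$
Thus $v^0=1$ and $u^0=(-v^\alpha v_\alpha)^{-1/2}$. As an unknown, $v$ means $(v^1,v^2,v^3)$. We shall represent the density by a function $\beta$ and a spatial vector field $b$:
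$$m=\bar\rho+\beta+\partial_kb^k. \tag{6}$$
For each unordered index pair $A$, put
$$p_{A\mu}=D_\mu\psi_A+c_A\delta^0_\mu\psi_A,\qquad c_{0\alpha}=2,\quad c_{jk}=0. \tag{7}$$
The unknown is $W=(X,Y)$, where
$$X=(X_1,X_2,X_3,X_4)=(p_{jk\,\mu},\ p_{0\alpha\,\mu},\ \psi_{0\alpha},\ v^j),\qquad Y=(\psi_{jk},\beta,b).$$
The part $X$ will decay and the part $Y$ will stay small. Note that $D\psi$ is a linear function of $X$.

Call a smooth function $f(\tau,W)$, defined for $0\le\tau\le1$ and small $W$, *negligible* if
$$|f|\lesssim\tau|W|+|W||X|.$$
We write $\equiv$ for equality up to a negligible function. By Taylor's formula, a negligible function has the form $\tau f_1(\tau,W)+f_2(W)X$, where $f_1,f_2$ are smooth and vanish at $W=0$. Hence, for small $\|W\|_N$,
$$\|f(\tau,W)\|_N\lesssim\tau\|W\|_N+\|W\|_N\|X\|_N. \tag{8}$$
This will bound all the local nonlinear terms of order zero at once.

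### 2.2 The reduced system up to negligible terms

**Lemma 1.** *For small $(\psi,v)$, and with $p$ given by (7), the reduced system takes the form*
$$
\begin{aligned}
-\gamma^{\mu\nu}D_\mu p_{A\nu}-\tau^3\sigma_A(m-\bar\rho)&\equiv-3p_{A0}+\ell_A,\\
Tv^j&\equiv-v^j+k^j,\\
Tm&=-\tau m\,\partial_jv^j .
\end{aligned}\tag{9}
$$
*The omitted terms depend only on $\tau,\psi,p,v$. Here*
$$\sigma_{\alpha\beta}=\frac{2u_\alpha u_\beta+\gamma_{\alpha\beta}}{u^0|\det\gamma|^{1/2}}$$
*is a smooth function of $(\psi,v)$, and*
$$\ell_{00}=\ell_{jk}=0,\qquad\ell_{0j}=2D_k\psi_{jk}-D_j\psi_{kk},\qquad k^j=-\psi_{0j}-D_0\psi_{0j}+\tfrac12D_j\psi_{00}.$$

*Proof.* In conformal time $x^0=\int dt/a$ we have $D_\alpha=\tau\,\partial/\partial x^\alpha$ and $g=a^2\gamma_{\alpha\beta}dx^\alpha dx^\beta$. Put
$$\Gamma^\mu_{\alpha\beta}=\tfrac12\gamma^{\mu\nu}(D_\alpha\psi_{\beta\nu}+D_\beta\psi_{\alpha\nu}-D_\nu\psi_{\alpha\beta}),\qquad\Gamma^\mu=\gamma^{\alpha\beta}\Gamma^\mu_{\alpha\beta}.$$
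The formulas for a conformal change, together with the coordinate expression for the Ricci tensor of $\gamma$, give
$$\nabla_{D_\alpha}D_\beta=(\Gamma^\mu_{\alpha\beta}+\omega\delta^0_\beta\delta^\mu_\alpha-\omega\gamma_{\alpha\beta}\gamma^{0\mu})D_\mu, \tag{10}$$
$$
\begin{aligned}
\mathrm{Ric}_{\alpha\beta}={}&-\tfrac12\gamma^{\mu\nu}(D_\mu+\omega\delta^0_\mu)D_\nu\psi_{\alpha\beta}+D_{(\alpha}\Gamma_{\beta)}+\omega\delta^0_{(\alpha}\Gamma_{\beta)}+O(|D\psi|^2)\\
&+2\omega\Gamma^0_{\alpha\beta}-2\omega'\delta^0_\alpha\delta^0_\beta+\big(\omega\Gamma^0-(3\omega^2+\omega')\gamma^{00}\big)\gamma_{\alpha\beta}.
\end{aligned}
$$
The $O$-term is a quadratic form in $D\psi$ with coefficients smooth in $\psi$.

By (10), $\Box_g=\gamma^{\mu\nu}D_\mu D_\nu-(\Gamma^\mu-3\omega\gamma^{0\mu})D_\mu$ on functions. Hence $Z^\mu=\Gamma^\mu-\zeta^\mu$, where
$$\zeta^0=3\omega(\gamma^{00}+1),\qquad\zeta^j=2\omega\gamma^{0j}.$$
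Again by (10),
$$\nabla_{(\alpha}Z_{\beta)}=D_{(\alpha}Z_{\beta)}-\omega\delta^0_{(\alpha}Z_{\beta)}+\omega Z^0\gamma_{\alpha\beta}-\Gamma^\mu_{\alpha\beta}Z_\mu .$$

Since $\zeta$ vanishes when all $\psi_{0\alpha}$ do, we have $\zeta_\beta\equiv2\psi_{0\beta}+\delta^0_\beta\psi_{00}$. By the chain rule, this relation remains true after applying $D_\alpha$. Therefore
$$2D_{(\alpha}\zeta_{\beta)}+4\omega\Gamma^0_{\alpha\beta}\equiv2D_0\psi_{\alpha\beta}+2\delta^0_{(\alpha}D_{\beta)}\psi_{00}.$$
On the left of (2), the displayed multiples of $\delta^0_\alpha\delta^0_\beta$ and $\gamma_{\alpha\beta}$ add up to
$$\bar\rho\tau^3\big(\delta^0_\alpha\delta^0_\beta+(1+\tfrac12\gamma^{00})\gamma_{\alpha\beta}\big)\equiv\tfrac12\bar\rho\tau^3\sigma_{\alpha\beta}.$$
The right side of (2) is $\frac12m\tau^3\sigma_{\alpha\beta}$. So twice equation (2) reads
$$-\gamma^{\mu\nu}D_\mu D_\nu\psi_{\alpha\beta}+3D_0\psi_{\alpha\beta}+e_{\alpha\beta}\equiv\tau^3\sigma_{\alpha\beta}(m-\bar\rho),$$
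where
$$e_{\alpha\beta}=2\delta^0_{(\alpha}D_{\beta)}\psi_{00}+2\delta^0_{(\alpha}\zeta_{\beta)}+4\delta^0_{(\alpha}Z_{\beta)}+2M_{\alpha\beta}.$$
Now $Z^0\equiv-Z_0$ and $Z_j\equiv-D_0\psi_{0j}+\frac12D_j\psi_{00}+\frac12\ell_{0j}-2\psi_{0j}$. It follows that
$$e_{jk}=0,\qquad e_{0\alpha}\equiv2D_0\psi_{0\alpha}+6\psi_{0\alpha}-\ell_{0\alpha}.$$
With (7), this is the first equation of (9).

The equation $\nabla_uu=0$ says that $\nabla_TT$ is parallel to $T$. By (10), this means
$$Tv^j=-(\Gamma^j_{\alpha\beta}-v^j\Gamma^0_{\alpha\beta})v^\alpha v^\beta+\omega v^\alpha v_\alpha(\gamma^{0j}-v^j\gamma^{00})\equiv-\Gamma^j_{00}-\psi_{0j}-v^j,$$
which is the second equation. Finally, $\operatorname{div}(\rho u)=0$ is the conservation law $\partial_tm+\partial_j(\tau mv^j)=0$, which is the third. ∎

### 2.3 The first-order system

Let $\nabla$ and $\Delta$ denote the flat operators on the torus in the formula
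$$\mathcal R=(1,-\nabla)(1-\Delta)^{-1}.$$
This Fourier multiplier maps $H^{k-1}$ to $H^k$, and it is a right inverse of $(\beta,b)\mapsto\beta+\partial_kb^k$.

We now regard the components of $W$ as independent, define $m$ by (6), and consider
$$
\begin{aligned}
-\gamma^{\mu\nu}D_\mu p_{A\nu}-\tau^2\sigma_AD_kb^k&\equiv-3p_{A0}+\ell_A, &&\text{(a)}\\
v^\mu(D_\mu p_{Ai}-D_ip_{A\mu})&=-(\omega+c_A)p_{Ai}, &&\text{(b)}\\
T\psi_A&=v^\mu p_{A\mu}-c_A\psi_A, &&\text{(c)}\\
Tv^j&\equiv-v^j+k^j, &&\text{(d)}\\
T(\beta,b)&=\tau\mathcal Rn,\qquad n:=\partial_kv^j\,\partial_jb^k-m\,\partial_jv^j. &&\text{(e)}
\end{aligned}\tag{11}
$$
Equations (a) and (d) are the exact first two equations of (9), with $D\psi$ expressed through (7). We have moved the negligible term $\tau^3\sigma_A\beta$ to the right. Equations (b) and (c) are identities when (7) holds, because $[D_0,D_i]=-\omega D_i$.

The data (3) determine $\psi,p,v,m$ at $t=0$, and we set $(\beta,b)=\mathcal R(m-\bar\rho)$ there. By Poincaré's inequality and the product estimates,
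$$\|W(0)\|_N\lesssim\varepsilon. \tag{12}$$

**Lemma 2.** *A solution $W\in C_tH^N\cap C_t^1H^{N-1}$ of (11) with these data gives a solution of the reduced system with data (3).*

*Proof.* Equation (e) gives
$$Tm=\tau n-\tau\,\partial_kv^j\,\partial_jb^k=-\tau m\,\partial_jv^j. \tag{13}$$
It remains to recover (7). Fix $A$, and let $r_\mu$ be the left side of (7) minus the right side. Equation (c) says that $v^\mu r_\mu=0$. Equation (b) then becomes
$$Tr_i+(D_iv^j)r_j+(\omega+c_A)r_i=0.$$
This is a linear ODE along the flow of $T$, with zero data. Hence $r_i=0$, and then $r_0=0$. ∎

Solving (b) for $D_0p_{Ai}$, and then (a) for $D_0p_{A0}$, puts (11) in the form
$$D_0W+B^i(\tau,\psi,v)D_iW=LX+f(\tau,W)+\tau G(W). \tag{14}$$
Here $B^i$ is smooth and $L$ is a constant matrix. The function $f$ is negligible, affine in $\beta$ and independent of $b$. The term $G$ equals $\mathcal Rn$ in the $(\beta,b)$ components and is zero in the others.

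**The linear term damps $X$.** Let $L_X$ be the $X$-rows of $L$. Since $\ell$ is linear in $X_1$ and $k$ is linear in $(X_2,X_3)$, the matrix $L_X$ is block lower triangular in the order $X_1,\dots,X_4$. Its diagonal blocks are diagonal matrices with entries in $\{-1,-2,-3\}$. Put
$$|X|_*^2=\sum_{s=1}^4\theta^{2s}|X_s|^2 .$$
In this norm the off-diagonal blocks have size $O(\theta)$. Fix $\kappa\in(q,1)$, and then fix $\theta>0$ so small that
$$\langle X,L_XX\rangle_*\le-\kappa|X|_*^2. \tag{15}$$

**The nonlocal term has order zero.** Since $H^{N-1}$ is an algebra,
$$\|G(W)\|_N\lesssim\|n\|_{N-1}\lesssim\|W\|_N\qquad\text{if }\|W\|_N\le1. \tag{16}$$
For a second state $\tilde W$, write $\hat W=\tilde W-W$. Then
$$\tilde n-n=\partial_j\big(\hat b^k\partial_k\tilde v^j-\hat b^j\partial_k\tilde v^k\big)-\hat\beta\,\partial_j\tilde v^j+(\partial_jb^k-m\delta_j^k)\,\partial_k\hat v^j .$$
Estimating this in $H^{-1}$, and using $H^{N-1}\subset C^1$, we obtain
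$$\|G(\tilde W)-G(W)\|_0\lesssim(1+\|\tilde v\|_{C^1})\|\tilde W-W\|_0. \tag{17}$$
By approximation, (17) needs only $\tilde v\in C^1$ and $\tilde W\in H^1$.

## 3. The symmetrizer

A *current* is a family of symmetric matrices $S^\mu(\tau,\psi,v)$, smooth in their arguments, with $S^i=S^0B^i$. Integration by parts gives
$$\frac d{dt}\int\langle S^0U,U\rangle\,dx=\int\langle(D_\mu S^\mu)U,U\rangle+2\langle S^0U,\,D_0U+B^iD_iU\rangle\,dx. \tag{18}$$
By Friedrichs' mollifier lemma, (18) holds whenever $\psi,v\in C^1$ and both $U$ and $D_0U+B^iD_iU$ belong to $C_tL^2$.

To verify that $S^\mu$ is a current, it suffices to freeze the coefficients and show that $D_0U+B^iD_iU=0$ implies $D_\mu\langle S^\mu U,U\rangle=0$ pointwise. Indeed, $U$ and $D_iU$ can be chosen freely at a point. We mark the components of $U=(\dot X,\dot Y)$ with dots, which do not denote time derivatives.

**Lemma 3.** *The quadratic forms $v^\mu|\dot Y|^2$ define a current. There is a second current of the form*
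$$\langle S^\mu U,U\rangle=Q^\mu(\dot X+\tau^2\,\Xi\dot Y), \tag{19}$$
*where the quadratic forms $Q^\mu$ and the matrix $\Xi$ depend smoothly on $(\psi,v)$, and $Q^0=|\cdot|_*^2$ at $(\psi,v)=0$.*

*Proof.* The frozen homogeneous system says that $T$ annihilates $\dot\psi,\dot v,\dot\beta,\dot b$. This gives the first current. It also says that, for each $A$ (we drop this index),
$$\gamma^{\mu\nu}D_\mu\dot p_\nu+\tau^2\sigma D_k\dot b^k=0,\qquad v^\mu(D_\mu\dot p_\nu-D_\nu\dot p_\mu)=0.$$
The last equation is given for $\nu=1,2,3$. It follows for $\nu=0$ because its contraction with $v^\nu$ vanishes identically.

Add to $\dot p$ a multiple of the projection of $\dot b$ orthogonal to the flow:
$$\boxed{P_\nu=\dot p_\nu+\tau^2\sigma\,(\gamma_{\nu k}+u_\nu u_k)\,\dot b^k.}$$
The added covector is orthogonal to $v^\nu$, and $T$ annihilates it. Hence
$$v^\mu(D_\mu P_\nu-D_\nu P_\mu)=0.$$
Moreover,
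$$D_\mu P^\mu=\gamma^{\mu\nu}D_\mu\dot p_\nu+\tau^2\sigma\big(D_k\dot b^k+u^0u_kT\dot b^k\big)=0.$$
So $P$ satisfies the wave equation in first-order form, *with no source*. The usual wave energy current in the direction $v$,
$$J^\mu(P)=v^\mu P^\nu P_\nu-2P^\mu\,v^\nu P_\nu ,$$
is therefore conserved:
$$D_\mu J^\mu=2P^\nu v^\mu(D_\mu P_\nu-D_\nu P_\mu)-2(v^\nu P_\nu)D_\mu P^\mu=0.$$
At $(\psi,v)=0$ we have $J^0(P)=\sum_\nu P_\nu^2$. We take
$$\langle S^\mu U,U\rangle=\theta^2\sum_{A=jk}J^\mu(P_A)+\theta^4\sum_{A=0\alpha}J^\mu(P_A)+v^\mu\big(\theta^6|\dot X_3|^2+\theta^8|\dot X_4|^2\big).\qquad∎$$

For small $(\psi,v)$, the time component of the sum of the two currents is positive definite, uniformly in $\tau\in[0,1]$. Multiplying (14) by it gives a symmetric hyperbolic system. By (16) and (17), the local existence theorem applies.

## 4. The energy estimate

In this section $\|\cdot\|$ is the $H^N$ norm, and we use the pointwise norm $|\cdot|_*$ for $X$.

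**Proposition 4.** *There are $r,C>0$ such that a solution $W\in C_tH^N\cap C^1_tH^{N-1}$ of (14) with $\|W\|\le r$ on $[0,t]$ satisfies*
$$a(t)^q\|X(t)\|+\|W(t)\|\le C\|W(0)\|. \tag{20}$$

*Proof.* For $|I|\le N$, put $U_I=\partial^IW$. By (8), (16) and the commutator estimate,
$$D_0U_I+B^iD_iU_I=L\,\partial^IX+f_I,\qquad\|f_I\|_0\lesssim\tau\|W\|+\|W\|\|X\|.$$
The commutator carries a factor $\tau$ because $D_i=\tau\partial_i$. Equation (14) also gives
$$\|DW\|_{L^\infty}\lesssim\|DW\|_{N-1}\lesssim\|X\|+\tau\|W\|. \tag{21}$$

With $S^\mu$ as in (19), define
$$E=a^{2q}E_X+\|Y\|^2,\qquad E_X=\sum_{|I|\le N}\int\langle S^0U_I,U_I\rangle\,dx .$$
Since $a^q\tau^2\le1$, the energy $E$ is uniformly comparable to $a^{2q}\|X\|^2+\|W\|^2$.

By (19), $\langle S^\mu U,U\rangle$ equals $Q^\mu(\dot X)$ plus $\tau^2$ times a quadratic form in $U$ with smooth coefficients. Using (15) and (21), we get the pointwise bounds
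$$
\begin{aligned}
\langle S^0U,U\rangle&\le|\dot X|_*^2+Ce, &\qquad \langle S^0U,L\dot X\rangle&\le-\kappa|\dot X|_*^2+Ce,\\
\langle(D_\mu S^\mu)U,U\rangle&\le Ce, & |S^0U|&\lesssim|\dot X|+\tau^2|U|,
\end{aligned}
$$
where $e=\|W\||\dot X|^2+\tau^2|U|^2$. Apply (18) to both currents, and recall that $a'/a=1+O(\tau^3)$. This gives
$$\frac d{dt}(a^{2q}E_X)\le a^{2q}\Big[\big(2q-2\kappa+C\|W\|\big)\|X\|^2+C\tau\|W\|\|X\|+C\tau^2\|W\|^2\Big],$$
$$\frac d{dt}\|Y\|^2\le C\|W\|\big(\|X\|+\tau\|W\|\big).$$
Choose $r$ so that $Cr\le2(\kappa-q)$. The first term in the square bracket is then nonpositive, and therefore
$$E'\le C(\tau^{1-q}+\tau^q)E.$$
The coefficient is integrable on $[0,\infty)$ because $\tau\le e^{-t}$. Hence $E(t)\lesssim E(0)$. ∎

## 5. Proof of the theorem

**Global existence and bounds.** We may assume $r\le r_1$. By (12), (20) and continuity, $\|W\|_N\le r/2$ for as long as the solution exists, provided $\varepsilon_0$ is small. The local existence theorem can thus be applied repeatedly with a fixed time step. So $W$ is global, and (20) and (21) give
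$$\|W\|_N+a^q\|X\|_N+a^q\|DW\|_{N-1}\lesssim\varepsilon.$$
Lemma 2 gives a solution of the reduced system. We have $u^j=u^0v^j$ and $a^3\rho=m\chi$, where $u^0$ and $\chi$ are smooth functions of $(\psi,v)$ equal to 1 at the origin. Estimates (4) and (5), and continuity in time, now follow from (6), (7) and
$$\partial_u(a^3\rho)=u^0\big(mT\chi-\tau m\chi\,\partial_jv^j\big).$$

**The gauge condition.** We use Choquet-Bruhat's classical argument. Differentiating the $\psi$- and $p$-rows of (14) in time gives $(\psi,p)\in C^2_tH^{N-2}$. Since $N\ge4$, it follows that $g\in C^3$ and $Z\in C^2$. Also $u,\rho\in C^1$.

Reversing the trace in (2) gives
$$\big(\mathrm{Ric}-\tfrac12Rg+\Lambda g-\rho\,u\otimes u\big)_{\alpha\beta}=\nabla_{(\alpha}Z_{\beta)}-M_{\alpha\beta}-\tfrac12(\operatorname{div}Z-\operatorname{tr}M)\gamma_{\alpha\beta}.$$
The left side is divergence free, by the Bianchi identity and the dust equations. Hence $\Box_gZ$ is a linear expression in $Z$ and $\nabla Z$ with continuous coefficients.

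At $t=0$ we have $Z=0$, so the $0\beta$-component of the right side equals $\frac12\partial_tZ_\beta$. That component of the left side vanishes by the constraints. Thus $Z$ solves a linear homogeneous wave equation with zero data. Therefore $Z=0$, and (1) holds.

**Uniqueness.** Suppose that a classical solution $(\tilde g,\tilde u,\tilde\rho)$ of the reduced system has the same Cauchy data as ours at a time $t_0$. It suffices to show that the two agree for a short time afterwards. On a short interval it defines $C^1$ functions $\tilde\psi,\tilde p,\tilde v,\tilde m$, and the first three are small.

With $\tilde v$ given, (11e) is a linear transport equation for $(\tilde\beta,\tilde b)$. Its flow is $C^1$, and its right side is a bounded affine map on $H^1$. Picard iteration along the flow gives a solution in $C_tH^1\cap C_t^1L^2$ with data $(\beta,b)(t_0)$.

By (13), read in distributions, $\bar\rho+\tilde\beta+\partial_k\tilde b^k$ solves the same continuity equation as $\tilde m$, with the same data. Testing against $C^1$ functions that are constant along the flow shows that the two are equal. So $\tilde W$ solves (14).

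By (17) and the form of $f$, the difference $\hat W=\tilde W-W$ satisfies
$$\|D_0\hat W+B^i(\tau,\tilde\psi,\tilde v)D_i\hat W\|_0\le C\|\hat W\|_0,$$
where $C$ may depend on both solutions. Identity (18) for the sum of the two currents, and Grönwall's inequality, give $\hat W=0$.

**Geodesic completeness.** Let $\xi^\alpha D_\alpha$ be the velocity of a future-directed causal geodesic with affine parameter $s$. Then $\xi^0=dt/ds>0$ and $|\xi|\lesssim\xi^0$. We have $\omega\ge1$ and $|\Gamma^0_{\alpha\beta}|\lesssim\varepsilon$, so (10) gives
$$\frac{d\xi^0}{ds}=-\omega(\xi^0)^2-\Gamma^0_{\alpha\beta}\xi^\alpha\xi^\beta+\omega\gamma^{00}g(\xi,\xi)\le C|g(\xi,\xi)| .$$
The right side is constant along the geodesic. Thus $\xi$ and $t$ stay bounded on bounded intervals of $s$. The velocity stays in a compact subset of the tangent bundle on each such interval, so the geodesic extends to all future values of $s$.

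**Maximality.** Along future-directed causal curves, $t$ increases and $|dx/dt|\lesssim1$. Hence the slices $\{t=\text{const}\}$ are Cauchy hypersurfaces. In any globally hyperbolic development containing our spacetime, each point to the future of the initial slice lies on a timelike geodesic issuing from that slice. This geodesic is already future complete in our spacetime, so the point belongs to our spacetime. This proves the theorem. ∎
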